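\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}[thm]{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[Quantum dilogarithm identities]{Quantum dilogarithm identities from two factorizations of a normal ordered series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{DGS}, Dimofte, Gukov, and Soibelman wrote down four identities between finite and infinite products of quantum dilogarithms, and Sugawara \cite{Su} proved them by means of universal R-matrices. We give a short proof that needs only the $q$-binomial theorem. The normal ordered ratio of two quantum dilogarithms obeys two recurrence relations. Iterating them in two ways gives two factorizations of this ratio, whose equality is the first identity. Each of the other three follows from its predecessor by the pentagon identity.
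\end{abstract}

\maketitle

\section{Introduction}

Dimofte, Gukov, and Soibelman \cite{DGS} expressed the refined wall-crossing of $SU(2)$ gauge theory with $N=0,1,2,3$ flavors by four identities for the quantum dilogarithm. To state them, take a central indeterminate $q$ and variables $x_1,x_2$ with $x_1x_2=q^2x_2x_1$, and put
\begin{equation}\label{eq:def}
\E(x):=\prod_{k\ge0}(1+q^{2k+1}x)^{-1},\quad
X_{m,n}:=q^{-mn}x_1^mx_2^n,\quad
\U_{m,n}:=\E(X_{m,n}).
\end{equation}
With the abbreviation $V:=\E(-qx_1^2)^{-1}\E(-q^{-1}x_1^2)^{-1}$, the identities are
\begin{align}
\U_{2,-1}\U_{0,1}
&=(\U_{0,1}\U_{2,1}\U_{4,1}\cdots)\,V\,(\cdots\U_{4,-1}\U_{2,-1}),\label{eq:A1}\\
\U_{1,-1}\U_{1,0}\U_{0,1}
&=(\U_{0,1}\U_{1,1}\U_{2,1}\cdots)\,\U_{1,0}^2V\,(\cdots\U_{2,-1}\U_{1,-1}),\label{eq:A2}\\
\U_{1,-1}^2\U_{0,1}^2
&=(\U_{0,1}^2\U_{1,1}^2\U_{2,1}^2\cdots)\,\U_{1,0}^4V\,(\cdots\U_{2,-1}^2\U_{1,-1}^2),\label{eq:A3}\\
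\U_{1,-2}\U_{0,1}^4
&=(\U_{0,1}^4\U_{1,2}\U_{1,1}^4\U_{3,2}\U_{2,1}^4\cdots)\,\U_{1,0}^6V\label{eq:D4}\\
&\qquad\times(\cdots\U_{2,-1}^4\U_{3,-2}\U_{1,-1}^4\U_{1,-2}).\notag
\end{align}

In \cite{Su}, Sugawara established all four in the skew formal power series algebra $\Q(q)[[x_1/x_2^2,x_2]]$, extending Terasaki's treatment of \eqref{eq:A1}. That proof starts from Ito's product formula for the universal R-matrix in types $A_1^{(1)}$, $A_2^{(1)}$, $A_3^{(1)}$, $D_4^{(1)}$. It computes the root vectors in each type, obtains an identity with one variable for each simple root, and specializes it to two variables. Here we prove the same four identities, in the same algebra, by a direct calculation in two variables.

Two other approaches are known. In \cite{DGS}, the identity \eqref{eq:A1} is derived from the motivic invariants of the Kronecker quiver; see also Reineke \cite{Re}. This route rests on Harder--Narasimhan filtrations and on a description of the semistable representations. The second approach uses only the pentagon identity. Matsushita \cite{Ma} proved the classical analogues of \eqref{eq:A1} and \eqref{eq:D4} in this way, and Nakanishi \cite[\S3.2]{Na} treated the quantum case. There each dilogarithm is split into two with $q$ replaced by $q^2$. Reordering the factors leads to the original problem in higher degree, so the procedure is repeated with $q^4,q^8,\dots$, and $V$ is assembled from the contributions of all the stages.

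Our proof of \eqref{eq:A1} uses no representation theory and no change of $q$. We consider the normal ordered form $G(u,v)$ of the ratio $\E(v)/\E(u)$, where $uv=q^4vu$. One can extract either $\E(u)^{-1}$ or $\E(v)$ from its left, and in both cases the remainder is again a value of $G$ (Proposition \ref{prop:G}). Repeating the extraction in two ways produces the two infinite products of \eqref{eq:A1}, and the remainders in the limit give the two factors of $V$. To our knowledge this argument is new. The calculation behind Proposition \ref{prop:G} is related to the linking and unlinking of symmetric quivers due to Ekholm, Kucharski, and Longhi \cite{EKL}. In that framework, Bryan and Su{\l}kowski \cite{BS} take \eqref{eq:A1} as known and study its normal ordered form.

The idea of deducing the other three identities from \eqref{eq:A1} by the pentagon identity is not ours. It is pointed out in \cite[\S2.1]{DGS}, and moving a dilogarithm through an infinite product, as we do, is the technique of \cite{Ma}. We arrange the deduction so that the same operation, multiplication by $\U_{1,0}$ on both sides, leads from each identity to the next.

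Section \ref{sec:pre} fixes the algebra and recalls, with proofs, the classical formulas that we need. Section \ref{sec:G} proves the two recurrence relations for $G$. Section \ref{sec:proof} derives the four identities, which we label by their types in \cite{Su}.

\section{Classical formulas for the quantum dilogarithm}\label{sec:pre}

\subsection{The algebra of skew formal power series}

Let $\A:=\Q(q)[[x_1/x_2^2,x_2]]$, with both generators of degree one. Its elements are the formal linear combinations of the $X_{m,n}$ with $m\ge0$ and $2m+n\ge0$. The monomial $X_{m,n}$ has degree $3m+n$, and
\begin{equation}\label{eq:mult}
X_{m,n}X_{m',n'}=q^{mn'-nm'}X_{m+m',n+n'}.
\end{equation}
We write $\A_d$ for the ideal of series without terms of degree less than $d$. The algebra $\A$ is complete in the topology defined by these ideals. In every infinite product below the factors tend to $1$. Such a product converges, its consecutive factors may be grouped, and it may be conjugated or inverted factor by factor (inversion reverses the order).

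\subsection{The $q$-binomial theorem and the pentagon identity}

As an element of $\Q(q)[[x]]$, the series $\E(x)$ is determined by $\E(0)=1$ and $\E(q^2x)=(1+qx)\E(x)$. Put $p_n:=\prod_{j=1}^n(1-q^{2j})$. All summation indices below are nonnegative integers. The first lemma consists of Euler's two expansions and the finite $q$-binomial theorem; see \cite[Chapter 1]{GR}.

\begin{lem}
We have
\begin{gather}
\E(x)=\sum_n\frac{(-qx)^n}{p_n},\qquad
\E(x)^{-1}=\sum_n\frac{q^{n^2}x^n}{p_n},\label{eq:euler}\\
\frac{\E(q^{2n}x)}{p_n\,\E(x)}=\sum_{k+l=n}\frac{q^{k^2}x^k}{p_kp_l}\qquad(n\ge0).\label{eq:binom}
\end{gather}
\end{lem}

\begin{proof}
For \eqref{eq:euler}, compare coefficients in $\E(q^2x)=(1+qx)\E(x)$ and in $\E(x)^{-1}=(1+qx)\E(q^2x)^{-1}$. The series $f(x)=\sum_kf_kx^k:=\E(q^{2n}x)/\E(x)$ satisfies $(1+qx)f(q^2x)=(1+q^{2n+1}x)f(x)$. Hence $f_0=1$ and $(1-q^{2k})f_k=q^{2k-1}(1-q^{2(n-k+1)})f_{k-1}$, which gives \eqref{eq:binom}.
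\end{proof}

\begin{lem}[Pentagon identity \cite{Sch,FV,FK}]\label{lem:pent}
If $X_{m,n},X_{m',n'}\in\A_1$ and $mn'-nm'=1$, then
\[
\U_{m,n}\U_{m',n'}=\U_{m',n'}\U_{m+m',n+n'}\U_{m,n}.
\]
\end{lem}

\begin{proof}
Put $u=X_{m,n}$ and $v=X_{m',n'}$. Then $uv=q^2vu$, $qvu=X_{m+m',n+n'}$, and $(qvu)^k=q^{k^2}v^ku^k$. By \eqref{eq:euler} and \eqref{eq:binom},
\[
\E(v)^{-1}\E(u)\E(v)
=\sum_j\frac{\E(q^{2j}v)}{p_j\,\E(v)}(-qu)^j
=\sum_{k,l}\frac{q^{k^2}v^k(-qu)^{k+l}}{p_kp_l}
=\E(qvu)\E(u).\qedhere
\]
\end{proof}

\section{Recurrence relations for the normal ordered ratio}\label{sec:G}

We now introduce the series on which the proof is based. It is obtained by expanding $\E(v)/\E(u)$ as though $u$ and $v$ commuted, and then giving each monomial the symmetric normalization used for $X_{m,n}$.

\begin{dfn}
For $u,v\in\A_1$ with $uv=q^4vu$, the \textbf{normal ordered ratio} is
\begin{equation}\label{eq:G}
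G(u,v):=\sum_{m,n}\frac{q^{m^2-2mn}\,u^m(-qv)^n}{p_mp_n}
=\sum_{m,n}\frac{q^{m^2+2mn}\,(-qv)^nu^m}{p_mp_n}.
\end{equation}
\end{dfn}

The two sums agree because $u^mv^n=q^{4mn}v^nu^m$. By \eqref{eq:euler}, the following congruences hold modulo $\A_d$:
\begin{equation}\label{eq:limit}
G(u,v)\equiv\E(u)^{-1}\quad\text{if }v\in\A_d,\qquad
G(u,v)\equiv\E(v)\quad\text{if }u\in\A_d.
\end{equation}

\begin{prop}\label{prop:G}
Let $u,v\in\A_1$ satisfy $uv=q^4vu$, and put $w:=q^{-2}uv$. Then
\begin{align}
G(u,v)&=\E(u)^{-1}\,G(-qw,v),\label{eq:rec1}\\
G(u,v)&=\E(v)\,G(u,-q^{-1}w).\label{eq:rec2}
\end{align}
\end{prop}

\begin{proof}
The right-hand sides are defined, since $wv=q^4vw$ and $uw=q^4wu$. Note that
\[
w^k=q^{-2k^2}u^kv^k=q^{2k^2}v^ku^k.
\]
In the first form of \eqref{eq:G}, sum over $m$ by \eqref{eq:euler}, and then apply \eqref{eq:binom} with $x=q^{-2n}u$:
\begin{align*}
\E(u)\,G(u,v)
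&=\sum_n\frac{\E(u)}{p_n\,\E(q^{-2n}u)}\,(-qv)^n
=\sum_{k,l}\frac{q^{k^2-2k(k+l)}\,u^k(-qv)^{k+l}}{p_kp_l}\\
&=\sum_{k,l}\frac{q^{k^2-2kl}\,(-qw)^k(-qv)^l}{p_kp_l}=G(-qw,v).
\end{align*}
In the second form, sum over $n$, and then apply \eqref{eq:binom} with $x=v$:
\begin{align*}
\E(v)^{-1}G(u,v)
&=\sum_m\frac{\E(q^{2m}v)}{p_m\,\E(v)}\,q^{m^2}u^m
=\sum_{k,l}\frac{q^{k^2+(k+l)^2}\,v^ku^{k+l}}{p_kp_l}\\
&=\sum_{k,l}\frac{q^{l^2+2kl}\,w^ku^l}{p_kp_l}=G(u,-q^{-1}w).\qedhere
\end{align*}
\end{proof}

\section{Derivation of the four identities}\label{sec:proof}

Put $W:=\U_{1,0}$. For $N=0,1,2,3$, we write the right-hand sides of \eqref{eq:A1}, \eqref{eq:A2}, \eqref{eq:A3}, \eqref{eq:D4}, in this order, as
\[
R_N=P_N\,W^{2N}V\,Q_N,
\]
where $P_N$ and $Q_N$ are the two infinite products in parentheses.

\subsection{Type $A_1^{(1)}$}

Let $z:=x_1^2=X_{2,0}$. By \eqref{eq:mult}, Proposition \ref{prop:G} applies to the pair $(X_{2,-1},X_{0,1})$, with $w=z$. Equating its two expressions for $G(X_{2,-1},X_{0,1})$, we get
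\begin{equation}\label{eq:two}
\U_{2,-1}^{-1}\,G(-qz,X_{0,1})=\U_{0,1}\,G(X_{2,-1},-q^{-1}z).
\end{equation}
The proposition also applies to $(-qz,X_{k,1})$, with $w=-qX_{k+2,1}$, and to $(X_{k,-1},-q^{-1}z)$, with $w=-q^{-1}X_{k+2,-1}$. We use \eqref{eq:rec2} for the former pair and \eqref{eq:rec1} for the latter:
\begin{align*}
G(-qz,X_{k,1})&=\U_{k,1}\,G(-qz,X_{k+2,1})&&(k=0,2,4,\dots),\\
G(X_{k,-1},-q^{-1}z)&=\U_{k,-1}^{-1}\,G(X_{k+2,-1},-q^{-1}z)&&(k=2,4,6,\dots).
\end{align*}
Iterate these relations. The degree of $X_{k,\pm1}$ tends to infinity with $k$, so \eqref{eq:limit} gives
\[
G(-qz,X_{0,1})=P_0\,\E(-qz)^{-1},\qquad
G(X_{2,-1},-q^{-1}z)=Q_0^{-1}\,\E(-q^{-1}z).
\]
Substituting in \eqref{eq:two} and rearranging, we obtain
\[
P_0\,\E(-qz)^{-1}\E(-q^{-1}z)^{-1}\,Q_0=\U_{2,-1}\U_{0,1},
\]
which is \eqref{eq:A1}.

\medskip
\noindent\textbf{Remark.}
If $u$ and $v$ are monomials, then \eqref{eq:rec1} and \eqref{eq:rec2} replace one of their two exponent vectors by the sum of both. These are the two steps in the Stern--Brocot tree. We have followed the two paths in this tree that approach the direction $(1,0)$, one from each side.

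\subsection{Type $A_2^{(1)}$}

From now on we abbreviate $a:=\U_{1,-1}$, $b:=\U_{0,1}$, $c:=\U_{1,-2}$. The following are instances of Lemma \ref{lem:pent}:
\begin{align}
ab&=bWa,\label{eq:ab}\\
W\U_{k,1}W^{-1}&=\U_{k,1}\U_{k+1,1}\qquad(k\ge0),\label{eq:left}\\
W^{-1}\U_{k,-1}W&=\U_{k+1,-1}\U_{k,-1}\qquad(k\ge1).\label{eq:right}
\end{align}
Both $W$ and $V$ are series in $x_1$, so they commute, and therefore
\begin{equation}\label{eq:step}
WR_NW=(WP_NW^{-1})\,W^{2N+2}V\,(W^{-1}Q_NW).
\end{equation}

Applying \eqref{eq:left} and \eqref{eq:right} to each factor gives $WP_0W^{-1}=P_1$ and $W^{-1}Q_0W=Q_1a^{-1}$. Thus $R_1=WR_0Wa$ by \eqref{eq:step}. We insert $R_0=\U_{2,-1}b$, and then use \eqref{eq:ab} and the case $k=1$ of \eqref{eq:right}:
\[
R_1=W\U_{2,-1}(bWa)=(W\U_{2,-1}a)\,b=aWb.
\]
This is \eqref{eq:A2}.

\subsection{Type $A_3^{(1)}$}

In the same way,
\begin{align*}
WP_1W^{-1}&=(\U_{0,1}\U_{1,1})(\U_{1,1}\U_{2,1})\cdots=b^{-1}P_2,\\
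W^{-1}Q_1W&=\cdots(\U_{3,-1}\U_{2,-1})(\U_{2,-1}\U_{1,-1})=Q_2a^{-1}.
\end{align*}
Thus $R_2=bWR_1Wa$ by \eqref{eq:step}. We insert $R_1=aWb$ and use \eqref{eq:ab} three times:
\[
R_2=(bWa)\,W\,(bWa)=a\,(bWa)\,b=a^2b^2.
\]
This is \eqref{eq:A3}.

\subsection{Type $D_4^{(1)}$}

Square \eqref{eq:left} and \eqref{eq:right}, and apply Lemma \ref{lem:pent} to the two middle factors, which are $\U_{k+1,1}\U_{k,1}$ and $\U_{k,-1}\U_{k+1,-1}$ respectively. The result is
\begin{align*}
W\U_{k,1}^2W^{-1}&=\U_{k,1}^2\,\U_{2k+1,2}\,\U_{k+1,1}^2&&(k\ge0),\\
W^{-1}\U_{k,-1}^2W&=\U_{k+1,-1}^2\,\U_{2k+1,-2}\,\U_{k,-1}^2&&(k\ge1).
\end{align*}
Taking the products over $k$ gives $WP_2W^{-1}=b^{-2}P_3$ and $W^{-1}Q_2W=Q_3(a^2c)^{-1}$. By \eqref{eq:step} and $R_2=a^2b^2$,
\[
R_3=b^2WR_2Wa^2c=(b^2Wa^2)^2c.
\]
Lemma \ref{lem:pent} also gives $cbc^{-1}=ba$, so that $cb^2c^{-1}=b(ab)a=b^2Wa^2$ by \eqref{eq:ab}. Hence $R_3=cb^4$, which is \eqref{eq:D4}.

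We have now reproved the main theorem of \cite{Su}.

\begin{mainthm}
In each of \eqref{eq:A1}, \eqref{eq:A2}, \eqref{eq:A3}, \eqref{eq:D4}, the two sides are equal as elements of $\Q(q)[[x_1/x_2^2,x_2]]$.
\end{mainthm}

\end{document}
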